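\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Elekes-Szab\'o for collinearity on arbitrary varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

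\begin{abstract}
We show that if $N$ points of an algebraic surface $S\subseteq\P^3(\C)$ give $\tau N^2$ collinear triples on lines not contained in $S$, then $\Omega(\tau^{54}N^2)$ of these triples are coplanar, unless $S$ contains three planes through one line. The surface may be singular, reducible, and of any degree. This answers a question of Bays, Dobrowolski and Zou, who treated cubic surfaces with smooth components and obtained no explicit bound. For smooth cubic surfaces and $\tau\geq N^{-1/27}$ we obtain the optimal exponent $2$ in place of $54$, and we show that the exponent $2$ fails for three general planes.

We also classify the sources of quadratically many collinear triples on projective varieties of every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary of results}
A \emph{proper triple} on a variety $V\subseteq\P^n(\C)$ is an ordered triple of distinct points of $V$ lying on a line which is not contained in $V$. For a set $T$ of proper triples, let $M(T)$ be the largest number of members of $T$ lying in one plane. Three distinct planes are \emph{collinear} if they have a line in common.

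\begin{theorem}[proved in \S\ref{ss:surfaces}]\label{t:main}
For every $d$ there is $c>0$ with the following property. Let $S\subseteq\P^3(\C)$ be a surface of degree at most $d$ which does not contain three collinear planes. Let $A\subseteq S$ have $N$ points, and let $T\subseteq A^3$ be a set of $\tau N^2$ proper triples. Then
\[ M(T)\geq c\,\tau^{54}N^2 . \]
\end{theorem}

The hypothesis on $S$ is necessary (Example~\ref{e:grid}). For most surfaces we prove a stronger bound. Planes count as cones in its statement, and the first case includes all smooth irreducible surfaces of degree at least $2$.

\begin{theorem}[proved in \S\ref{ss:sharp}]\label{t:sharp}
Let $S\subseteq\P^3(\C)$ be a surface of degree at most $d$. Suppose that no irreducible component of $S$ is a cone, or that $S$ is the union of a smooth quadric and a plane. If $A\subseteq S$ has $N$ points and $T\subseteq A^3$ is a set of proper triples, then
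\[ |T|=O_d\big(N\,M(T)^{1/2}+N^{2-\frac1{27}}\big). \]
\end{theorem}

Call $(\eps,\eta)$ \emph{admissible} for $S$ if, for all large $N$ and all $A$ and $T$ as above, $|T|\geq N^{2-\eta}$ implies $M(T)\geq N^{2-\eps}$. Under the hypothesis of Theorem~\ref{t:main}, every pair with $\eta<\eps/54$ is admissible. For cubics we can say more.

\begin{corollary}[proved in \S\ref{ss:examples}]\label{c:cubic}
Let $S$ be a cubic surface with smooth components, and let $0<\eps\leq\frac2{27}$.
\begin{enumerate}[(i)]
\item If $S$ has at most two components, then $(\eps,\eta)$ is admissible for $\eta<\eps/2$, and is not admissible for $\eta>\eps/2$.
\item If $S$ consists of three non-collinear planes, then $(\eps,\eta)$ is admissible for $\eta<\eps/27$, and is not admissible for $\eta>\eps/3$.
\end{enumerate}
\end{corollary}

The classification extends to all dimensions. By a \emph{pencil triple} of dimension $j$ we mean the union of three distinct $j$-dimensional projective subspaces which contain a common $\P^{j-1}$ and lie in a common $\P^{j+1}$.

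\begin{theorem}[proved in \S\ref{ss:cover}]\label{t:all}
For all $n,d$ there are $c,C>0$ with the following property. Let $V\subseteq\P^n(\C)$ be a variety of dimension $k\geq1$ and degree at most $d$, and put $a=40^{k-1}$. Let $A\subseteq V$ have $N$ points, and let $T\subseteq A^3$ be a set of at least $\tau N^2$ proper triples, where $0<\tau\leq1$ and $N\geq C\tau^{-6a}$. Then $V$ contains a plane cubic curve, or a pencil triple of dimension at least $2$, on which lie at least $c\tau^aN^2$ members of $T$.
\end{theorem}

\subsection{Background and motivation}
\subsubsection{Orchard problems}
Elekes and Szab\'o \cite{ES-orchard} showed that cubics are the only irreducible plane curves carrying finite sets with quadratically many proper triples. Raz, Sharir and de Zeeuw \cite{RSdZ} proved the bound $O(N^{11/6})$ for the other curves over $\C$.

Bays, Dobrowolski and Zou \cite{BDZ} began the study of surfaces. Their main theorem says that if $S$ is a cubic surface with smooth components, other than three collinear planes, then every $\eps>0$ belongs to some admissible pair with $\eta>0$. It gives no value for $\eta$. They left two problems open.
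\begin{itemize}
\item \cite[Question~1.2]{BDZ} asks which surfaces carry quadratically many triple lines that do not concentrate on a plane. Disregarding lines inside $S$, as their theorem does, Theorem~\ref{t:main} and Example~\ref{e:grid} give the answer: exactly the surfaces containing three collinear planes.
\item \cite[Question~6.4]{BDZ} asks how $\eta$ depends on $\eps$, whether $\eta=\eps/2$ is possible, and whether there is a version with constant factors in place of powers of $N$. Theorem~\ref{t:main} gives a linear dependence and the version with constant factors. Corollary~\ref{c:cubic} shows that $\eps/2$ is the true threshold for small $\eps$, except for three planes, where it is too large.
\end{itemize}
The best earlier quantitative results that we know of are due to Jing and Zou \cite{JZ}. They concern reducible cubics, and give a power saving which is exponentially small in $1/\eps$; the linear dependence is recorded there as open. Their results also cover positive characteristic, which ours do not.

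We do not determine the optimal exponent for three planes, nor for large $\eps$. See Question~\ref{q:open}.

\subsubsection{Higher-dimensional Elekes-Szab\'o}
The theorems of \cite{ES-groups} and \cite{BB} on ternary algebraic relations assume that the finite sets have very few points on each proper subvariety. As in \cite{BDZ}, the difficulty here is to do without that assumption. Proposition~\ref{p:nondeg} is a differential criterion for a power saving which only needs each proper subvariety to contain a small proportion of the points. Its proof uses nothing about collinearity except that two entries of a triple determine the third up to boundedly many choices.

\subsection{Overview}
Suppose that $X_1,X_2,X_3$ are $k$-dimensional varieties with a $2k$-dimensional family of proper triples $(x,y,z)\in X_1\times X_2\times X_3$. Two points $y_1,y_2$ and two points $z_1,z_2$ span a quadrilateral, whose sides meet $X_1$ in four points $x_{ij}$. A set with many triples contains many quadrilaterals. We find many in which $x_{1j}$ is close to $x_{2j}$, so many that the $x_{ij}$ cannot determine the quadrilateral. Hence the map $(y_i,z_j)\mapsto(x_{ij})$ has vanishing Jacobian.

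This Jacobian is the test used for curves in \cite{RSdZ}, and the use of nearby points is the proximity method of Solymosi and Zahl \cite{SZ}. They use the order on $\R$. We replace it by a partition adapted to finite-to-finite correspondences.

For small quadrilaterals, the vanishing of the Jacobian becomes an identity between the second fundamental forms of the $X_i$. Solving it leaves three hyperplanes, a quadric with a hyperplane, and cones over plane cubic curves. Apart from pencil triples, each of these is handled by an incidence theorem. So the points concentrate on smaller subvarieties, and we induct on dimension.

\subsection{Outline of the paper}
\S\ref{s:prelim} fixes the setting. \S\ref{s:deg} reduces the problem to the three special configurations, using the partition constructed in Appendix~\ref{a:part} and the geometry of Appendix~\ref{a:hol}. The reducible configurations are treated in \S\ref{s:red}, and the irreducible one in \S\ref{s:irr}. In \S\ref{s:concl} we deduce the results above and give the examples.

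\section{Preliminaries}\label{s:prelim}

\subsection{Conventions}
Varieties are complex, projective, reduced, and possibly reducible. The degree of a variety is the sum of the degrees of its components. A constructible or semialgebraic set has \emph{complexity} at most $b$ if it is a Boolean combination of at most $b$ polynomial conditions of degree at most $b$.

Fix $V\subseteq\P^n$ of degree at most $d$. The constants in $O(\cdot)$ and $\lesssim$, and the meaning of ``bounded'', depend only on $n$, $d$, and the complexity of any relation named in the statement. We use the standard uniformity properties of algebraic families. Bounded complexity is preserved by projections, Zariski closures, and passage to irreducible components, singular and critical loci, and loci where fibres have a given dimension. A set of bounded complexity has $O(1)$ connected components, and so has $O(1)$ points if it is finite.

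Let $R_V$ be the constructible set of proper triples on $V$. Any two entries of a proper triple determine the third up to $O(1)$ choices.

\subsection{Webs and spread sets}
\begin{definition}
Let $k\geq1$. A \emph{$k$-relation} is a constructible set $R\subseteq R_V$ whose three coordinate projections have dimension at most $k$. Thus $\dim R\leq2k$. A \emph{$k$-web} is an irreducible locally closed $k$-relation of dimension $2k$. We write $X_1,X_2,X_3$ for the closures of its projections. Each has dimension $k$, and $R$ dominates $X_i\times X_j$ for $i\neq j$.

A $1$-web is \emph{standard} if $X_1\cup X_2\cup X_3$ is a plane cubic curve, each component $C$ of which occurs $\deg C$ times among the $X_i$. For $k\geq2$, a $k$-web is \emph{standard} if $X_1\cup X_2\cup X_3$ is a pencil triple.
\end{definition}

Every $k$-relation can be partitioned into $O(1)$ irreducible locally closed sets of bounded complexity, which we call its \emph{pieces}.

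Until the end of \S\ref{s:irr}, the sets $A_1,A_2,A_3\subseteq V$ have at most $N$ points each, and $1/N\leq\kappa\leq1$.

\begin{definition}
Given $k$, the set $A_i$ is \emph{$\kappa$-spread} if every irreducible subvariety of $V$ of dimension less than $k$ and degree at most $e$ contains at most $\kappa N$ points of $A_i$.
\end{definition}

Here $e$ is a sufficiently large constant, depending only on $n$, $d$, and the complexity of the relation under discussion. Each proof below constructs sets of dimension less than $k$ whose complexity is bounded independently of $e$. We take $e$ so large that each of them contains $O(\kappa N)$ points of a $\kappa$-spread set. When $k=1$, every set is $(1/N)$-spread.

\begin{lemma}\label{l:thin}
If $R$ is a $k$-relation with $\dim R<2k$, and at least one $A_i$ is $\kappa$-spread, then $|R\cap\prod_iA_i|\lesssim\kappa N^2$.
\end{lemma}
\begin{proof}
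Say $A_1$ is $\kappa$-spread. Let $Z$ be the set of $z$ for which the fibre $R_z=\{(x,y):(x,y,z)\in R\}$ has dimension $k$. Then $\dim Z<k$. For fixed $z\notin Z$, the point $x$ ranges over a set of dimension less than $k$, which gives $O(\kappa N)$ triples. For fixed $y$, the triples with $z\in Z$ form a set of dimension less than $k$, which again gives $O(\kappa N)$ triples. Sum over $z$ and over $y$.
\end{proof}

\subsection{Incidence bounds}
\begin{fact}[\cite{Toth}]\label{f:ST}
Between $p$ points and $l$ lines in $\C^2$ there are $O((pl)^{2/3}+p+l)$ incidences.
\end{fact}

By generic projection, it follows that for $j\geq2$ at most $O(N^2/j^3+N/j)$ lines contain $j$ or more of $N$ given points of $\P^n$.

\begin{fact}[{\cite[Theorem~2.1]{PRRW}}]\label{f:aff}
Identify the affine map $t\mapsto at+b$, where $a\neq0$, with the point $(a,b)\in\C^2$. If $G$ is a finite set of such maps with at most $K$ on any line, then the equation $g_1^{-1}g_2=g_3^{-1}g_4$ has $O(K^{1/2}|G|^{5/2}+K|G|^2)$ solutions in $G$.
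\end{fact}

\section{Degenerate webs}\label{s:deg}
Let $R$ be a $k$-web. Put $T=R\cap\prod_iA_i$ and $\tau=|T|/N^2$. We have $\tau\lesssim1$, and we may assume $\tau>0$.

A \emph{path} is an ordered pair of triples $(x_1,y_1,z)$, $(x_2,y_2,z)$ with the same last entry. Its \emph{ends} are $(y_1,y_2)$. A \emph{quadrilateral} is an ordered pair of paths with the same ends, that is, a family of four triples $(x_{ij},y_i,z_j)$ with $i,j\in\{1,2\}$. Repetitions are allowed. By Cauchy-Schwarz, $T$ has at least $\tau^2N^3$ paths, and any $E$ paths in $T$ form at least $E^2/N^2$ quadrilaterals.

Let $R^\circ$ be the dense open subset of $R$ on which $R$ is smooth, all three entries are smooth points of the $X_i$, and the three projections to $X_i\times X_j$ are local isomorphisms. Near each point of $R^\circ$, the web is the graph of a holomorphic map $x=x(y,z)$.

\begin{definition}\label{d:deg}
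The web $R$ is \emph{degenerate at $X_1$} if, for each $(x,y,z)\in R^\circ$, the Jacobian determinant of
\[ \Phi(y_1,y_2,z_1,z_2)=\big(x(y_i,z_j)\big)_{i,j\in\{1,2\}} \]
vanishes identically near $(y,y,z,z)$. Degeneracy at $X_2$ and at $X_3$ is defined by permuting the coordinates. The web is \emph{degenerate} if it is degenerate at all three.
\end{definition}

\begin{proposition}\label{p:nondeg}
If $R$ is not degenerate and the $A_i$ are $\kappa$-spread, then $\tau^6\lesssim\kappa$.
\end{proposition}
\begin{proof}
Say $R$ is not degenerate at $X_1$. Put $r=C\tau^{-9/2}$ for a large constant $C$. Suppose for a contradiction that $\kappa\leq c\tau^6$, where $c$ is small in terms of $C$. As $\kappa\geq1/N$, we have $1\leq r\leq N$.

\underline{\bf Step 1}: \emph{the exceptional loci.}
The set $\cQ$ of quadrilaterals in $R^\circ$ is \'etale over the smooth locus of $X_2^2\times X_3^2$, so it is smooth of pure dimension $4k$. The quadrilaterals consisting of four equal triples form a connected set. Let $\cQ^0$ be the connected component of $\cQ$ containing them; it is irreducible. By assumption, the critical locus $B$ of the map $\cQ^0\to X_1^4$ has dimension less than $4k$. Outside $B$, the fibres of this map have $O(1)$ points.

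Let $B_1$ be the set of paths $\pi$ for which $\{\pi':(\pi,\pi')\in B\}$ has the largest possible dimension, namely $k$. Then $\dim B_1<3k$. Let $B_0$ be the set of triples $\rho$ for which $\{\rho':(\rho,\rho')\in B_1\}$ has dimension $k$. Then $\dim B_0<2k$. By Lemma~\ref{l:thin}, we keep at least half of $T$ on deleting the triples in $B_0$ and those outside $R^\circ$. Since $A_1$ is $\kappa$-spread, we now have:
\begin{enumerate}[(a)]
\item each remaining triple is the first member of $O(\kappa N)$ paths of $T$ in $B_1$;
\item each path outside $B_1$ is the first member of $O(\kappa N)$ quadrilaterals of $T$ in $B$.
\end{enumerate}
Indeed, the next point $x$ is confined to a set of dimension less than $k$, and it determines the remaining points up to $O(1)$ choices.

\underline{\bf Step 2}: \emph{short paths.}
Let $\delta=1/100$. Apply Proposition~\ref{p:part} to the remaining triples. We get a subset $T'$ with $|T'|\gtrsim\tau N^2r^{-\delta}$, and partitions of $A_1$ and $A_2$ into parts of size $O(N/r)$. Group the triples $(x,y,z)\in T'$ according to $z$, the parts containing $x$ and $y$, and the connected component of $R^\circ_z$ containing $(x,y)$. There are $O(Nr^{1+\delta})$ groups, so the number of paths formed inside groups is
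\[ \gtrsim \frac{|T'|^2}{Nr^{1+\delta}}\gtrsim|T'|\cdot\tau Nr^{-1-2\delta}. \]
By (a), only $O(|T'|\kappa N)$ of these lie in $B_1$. This is at most half of them, because $1+\frac92(1+2\delta)<6$. Call the others \emph{short}. Their number $E$ satisfies $E\gtrsim\tau^2N^3r^{-1-3\delta}$.

\underline{\bf Step 3}: \emph{quadrilaterals.}
Group the short paths according to their ends, and according to the connected component in which they lie in the set of all paths in $R^\circ$ with these ends. The two ends of a short path lie in one part, so there are $O(N^2/r)$ groups. Hence $\gtrsim E^2r/N^2$ quadrilaterals are formed inside groups.

All of these lie in $\cQ^0$. Indeed, we can first move the second path to the first, keeping the ends fixed, and then move $(x_2,y_2)$ to $(x_1,y_1)$ inside $R^\circ_z$.

By (b), only $O(E\kappa N)$ of them lie in $B$. This is at most half, because $Er/N^2\gtrsim\tau^2Nr^{-3\delta}$. So $\gtrsim\tau^4N^4r^{-1-6\delta}$ of them lie outside $B$, and each is determined by $(x_{ij})$ up to $O(1)$ choices. But $x_{11},x_{21}$ lie in one part, and so do $x_{12},x_{22}$. There are therefore only $O(N^4/r^2)$ possibilities for $(x_{ij})$. We obtain $r^{1-6\delta}\lesssim\tau^{-4}$. Since $\frac92(1-6\delta)>4$, this is false when $C$ is large.
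\end{proof}

By Theorem~\ref{t:class}, a degenerate $1$-web is standard. For a degenerate $k$-web with $k\geq2$, the same theorem shows that $X_1\cup X_2\cup X_3$ is a cubic hypersurface in some $\P^{k+1}$, and is either three hyperplanes, or a quadric and a hyperplane, or a cone over an irreducible plane cubic. In the next two sections we assume that $k\geq2$ and that the $A_i$ are $\kappa$-spread, and we delete from each $A_i$ the points which are not the $i$-th entry of a triple in $T$.

\section{The reducible case}\label{s:red}
The descriptions of collinearity below, by affine maps and by reflections, are those used for $k=2$ in \cite[\S4]{BDZ}.

\subsection{Three hyperplanes}
\begin{proposition}\label{p:planes}
If $X_1,X_2,X_3$ are distinct hyperplanes in $\P^{k+1}$ which do not form a pencil triple, then $\tau^4\lesssim\kappa$.
\end{proposition}
\begin{proof}
Choose coordinates $(\xi_1:\xi_2:\xi_3:v)$, with $v\in\C^{k-1}$, such that $X_i=\{\xi_i=0\}$. Each entry of a proper triple lies on just one of the hyperplanes. So we can write
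\[ x=(0:1:a:u),\qquad y=(1:0:b:v),\qquad z=(1:-c:0:w) \]
with $abc\neq0$. Collinearity says that $b=ca$ and $v=cu+w$.

For a generic linear form $\lambda$ on $\C^{k-1}$, put $g_x(t)=at+\lambda(u)$, $g_y(t)=bt+\lambda(v)$ and $g_z(t)=ct+\lambda(w)$. These assignments are injective on $A_1$, $A_2$ and $A_3$ respectively, and $g_z=g_yg_x^{-1}$ for $(x,y,z)\in T$. Let $G=\{g_x:x\in A_1\}\cup\{g_y:y\in A_2\}$. A line in $\C^2$ pulls back to a hyperplane of $X_1$ and a hyperplane of $X_2$, so it contains at most $2\kappa N$ elements of $G$.

Each path gives a different solution of $g_{y_2}^{-1}g_{y_1}=g_{x_2}^{-1}g_{x_1}$. So $\tau^2N^3\lesssim\kappa^{1/2}N^3$ by Fact~\ref{f:aff}.
\end{proof}

\subsection{A quadric and a hyperplane}
The next argument adapts the counting of perpendicular bisectors in \cite{LSdZ,LP}.

\begin{proposition}\label{p:quadric}
If $X_1=X_3=Q$ is an irreducible quadric in $\P^{k+1}$ and $X_2=H$ is a hyperplane, then $\tau^6\lesssim\kappa$.
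\end{proposition}
\begin{proof}
We may assume $\kappa\leq c\tau^2$ for a small constant $c$. Write $Q=\{\ip vv=0\}$ and $H=\{\ell=0\}$. The singular locus $\Lambda$ of $Q$ is the projectivised radical of the form, and $\dim\Lambda\leq k-2$.

In a proper triple $(x,y,z)$ we have $y\notin Q$ and $x,z\notin H\cup\Lambda$. Represent $x$ and $z$ by vectors with $\ell(x)=\ell(z)=1$. Then
\[ x=s_y(z):=z-2\frac{\ip zy}{\ip yy}\,y ,\]
and $\ip zy\neq0$ because $x\neq z$. The reflection $s_y$ preserves the form.

Let $h=C\tau^{-2}$ for a large constant $C$. Call $(y_1,y_2)\in A_2^2$ \emph{bad} if $y_2$ lies in the span of $y_1$ and $\Lambda$, or if the line $y_1y_2$ contains more than $h$ points of $A_2$. There are $O(\kappa N^2)$ pairs of the first kind. No line contains more than $\kappa N$ points of $A_2$, so summing the consequence of Fact~\ref{f:ST} over dyadic $j$ shows that there are $O(N^2/h+\kappa N^2)$ pairs of the second kind. At most $N$ paths have given ends. So at least $\tau^2N^3/2$ paths have ends which are not bad, and they form at least $\tau^4N^4/4$ quadrilaterals. We bound this number from above.

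The two vectors $x_{2j}-x_{1j}$, for $j=1,2$, lie in the span of $y_1$ and $y_2$. They are linearly dependent exactly when
\[ \big\langle z_2,\ \ip{z_1}{y_1}y_2-\ip{z_1}{y_2}y_1\big\rangle=0 .\]
The second argument represents a point of the line $y_1y_2$, so it is not in the radical. Given $y_1,y_2,z_1$, this equation confines $z_2$ to a hyperplane section of $Q$. Hence $O(\kappa N^4)$ quadrilaterals have dependent vectors.

In the remaining quadrilaterals, the $x_{ij}$ determine the line $y_1y_2$. There are then at most $h$ choices for $y_1$, and these data determine the quadrilateral. Moreover
\[ \ip{x_{21}}{x_{22}}=\ip{z_1}{z_2}=\ip{x_{11}}{x_{12}} .\]
Given $x_{11},x_{12},x_{21}$, the point $x_{22}$ therefore lies on the zero set of $\ip{x_{21}}{\cdot}-\gamma\ell$, where $\gamma=\ip{x_{11}}{x_{12}}$. This linear form is non-zero: otherwise evaluation at $x_{21}$ would give $\gamma=0$, and then $x_{21}\in\Lambda$. So there are $O(\kappa N^4)$ choices for $(x_{ij})$. In total $\tau^4\lesssim h\kappa$, as required.
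\end{proof}

\section{The irreducible case}\label{s:irr}
Let $C$ be an irreducible plane cubic. With a flex as origin, the smooth points of $C$ form a one-dimensional connected algebraic group, in which three distinct points are collinear exactly when their sum is $0$. Its $j$-torsion is finite for every $j\geq1$. A line meeting $C$ in three distinct points meets it only at smooth points.

\begin{proposition}\label{p:cone}
If $X_1=X_2=X_3$ is a cone $W\subseteq\P^{k+1}$ over $C$, then $\tau^{12}\lesssim\kappa$.
\end{proposition}
\begin{proof}
Write a point of $W$ outside the vertex as $x=(\tilde x:v)$, where $v\in\C^{k-1}$ and $\tilde x\in\C^3$ represents the \emph{base point} $\bar x\in C$. A line which is not contained in $W$, and meets it in three points, misses the vertex. So the base points of a proper triple are distinct and sum to $0$.

Normalise the vectors $\tilde x$ in an affine chart containing the base points of all the $A_i$. Define the \emph{height} of $x$ to be $\lambda(v)$, where $\lambda$ is a generic linear form. A point of $A_i$ is determined by its base point and height. At most $\kappa N$ points of $A_i$ have a given base point.

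In a quadrilateral we have
\begin{equation}\label{e:lin}
\tilde x_{ij}=\alpha_{ij}\tilde y_i+\beta_{ij}\tilde z_j
\end{equation}
with non-zero coefficients depending only on the base points, and the heights satisfy the same relations. Put $(p,q,r,s)=(\bar x_{11},\bar x_{12},\bar x_{21},\bar y_1)$. These determine the other base points:
\[ \bar z_1=-p-s,\qquad \bar z_2=-q-s,\qquad \bar y_2=s+p-r,\qquad \bar x_{22}=q+r-p. \]
Let $\xi_{ij}$ be the height of $x_{ij}$ and $\zeta$ that of $y_1$. Put
\[ c_j=\frac{\beta_{2j}}{\alpha_{2j}\beta_{1j}},\qquad \sigma=\frac{c_1}{c_2},\qquad \theta=\sigma\,\frac{\alpha_{11}}{\alpha_{12}} .\]
Eliminating the heights of $z_1,z_2,y_2$ gives
\begin{equation}\label{e:height}
c_1\xi_{11}-c_2\xi_{12}=c_2\alpha_{12}(\theta-1)\zeta+\frac{\xi_{21}}{\alpha_{21}}-\frac{\xi_{22}}{\alpha_{22}} .
\end{equation}
For fixed $p,q,r$, all coefficients here are rational functions of $s$ of bounded degree.

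Call $(p,q,r)$ \emph{general} if $3p\neq0$ and each of
\[ (q,\,p,\,-p-q),\qquad (r,\,2p-r,\,-2p),\qquad (q+r-p,\,2p-r,\,-p-q) \]
has distinct entries. Each way of failing this is a non-trivial linear equation with integer coefficients.

\begin{claim}
If $(p,q,r)$ is general, then $\sigma$ and $\theta$ are non-constant functions of $s$.
\end{claim}
\begin{proof}
Rescaling $\tilde y_i$ or $\tilde z_j$ changes neither $\sigma$ nor $\theta$, so near $s=p$ we may use any holomorphic representatives. At $s=p$ we have $\bar y_1=\bar x_{11}\neq\bar z_1$, and the other three triples of base points are those just displayed. So all coefficients in \eqref{e:lin} are holomorphic at $s=p$, and $\beta_{11}$ is the only one which vanishes there. Thus $\sigma$ and $\theta$ have poles at $s=p$.
\end{proof}

Discard the quadrilaterals for which $(p,q,r)$ is not general or $\theta=1$. By the claim, their base points $(\bar y_1,\bar y_2,\bar z_1,\bar z_2)$ lie on a proper subvariety of $C^4$ of bounded degree. When these four base points are chosen in turn, one of them is confined to $O(1)$ values. So we have discarded $O(\kappa N^4)$ quadrilaterals.

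Each remaining quadrilateral is determined, up to $O(1)$ choices, by $y_1$ and the $x_{ij}$. Let $n_p$ be the number of points of $A_1$ with base point $p$, and let $h=\kappa^{-1/2}$.

First count the quadrilaterals with $n_p\leq h$. There are at most $N^3$ choices for $x_{12},x_{21},x_{22}$. They determine $p$, leaving at most $h$ choices for $x_{11}$. Now \eqref{e:height} expresses the height of $y_1$ as a rational function of its base point, and so confines $y_1$ to a proper subvariety of $W$ of bounded degree. This gives $O(h\kappa N^4)$ quadrilaterals.

Next count those with $n_p>h$. Fix $x_{21}$ and $x_{22}$. There are at most $N/h$ choices for $p$, and $q$ is a fixed translate of $p$. Given $p$, equation \eqref{e:height} assigns to each possible $y_1$ a line in the $(\xi_{11},\xi_{12})$-plane. Its slope $\sigma$ determines $s$ up to $O(1)$ choices, and its constant term then determines $\zeta$. So each line arises from $O(1)$ points $y_1$. By Fact~\ref{f:ST}, the number of quadrilaterals containing $x_{21}$ and $x_{22}$ is
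\[ \lesssim\sum_{p:\,n_p>h}\Big((n_pn_qN)^{2/3}+n_pn_q+N\Big)\lesssim\Big(\kappa^{1/3}+\kappa+\frac1h\Big)N^2 .\]
Here we used $\sum_p(n_pn_q)^{2/3}\leq\sum_pn_p^{4/3}\leq(\kappa N)^{1/3}N$.

Altogether $\tau^4N^4\lesssim\kappa^{1/3}N^4$.
\end{proof}

\section{Elekes-Szab\'o for collinearity on a variety}\label{s:concl}
Propositions~\ref{p:nondeg}, \ref{p:planes}, \ref{p:quadric} and \ref{p:cone}, together with Theorem~\ref{t:class}, give the following.

\begin{theorem}\label{t:spread}
Let $R$ be a $k$-web which is not standard, and let $A_1,A_2,A_3$ be $\kappa$-spread sets of size at most $N$. Then
\[ \Big|R\cap\prod_iA_i\Big|\lesssim\kappa^{1/\beta}N^2 \]
with $\beta=12$. One can take $\beta=6$ unless $k\geq2$ and the $X_i$ are cones over an irreducible plane cubic.
\end{theorem}

For $k=1$ this recovers the bound $O(N^{11/6})$ of \cite{RSdZ}.

\subsection{Reducing the dimension}\label{ss:cover}
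\begin{proposition}\label{p:cover}
Let $R$ be a $k$-relation with $k\geq2$, and let $\beta\in\{6,12\}$ be valid in Theorem~\ref{t:spread} for its non-standard pieces of dimension $2k$. Let $A\subseteq V$ have $N$ points, and let $1\leq m\leq N$. Then there is a set $\cC$ of at most $m$ irreducible subvarieties of $V$, of bounded degree and of dimension between $1$ and $k-1$, with the following property. All but $O(N^2m^{-1/(\beta+1)})$ triples in $R\cap A^3$ lie in a standard piece of $R$, or have all three entries in $\bigcup\cC$.
\end{proposition}
\begin{proof}
Let $e$ be a degree bound suitable for Theorem~\ref{t:spread}, and let $e'$ be large in terms of $e$. As long as some irreducible subvariety of $V$, of dimension less than $k$ and degree at most $e'$, contains more than $N/m$ remaining points of $A$, add it to $\cC$ and remove its points. This stops within $m$ steps and leaves a set $A_0$ which is $(1/m)$-spread for the bound $e'$.

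By symmetry, it suffices to bound $|R'\cap(A_0\times A\times A)|$ for each piece $R'$ which is not a standard $k$-web. If $\dim R'<2k$, use Lemma~\ref{l:thin}. Otherwise put $\kappa=m^{-\beta/(\beta+1)}$. As before, we can make $A$ $\kappa$-spread for the bound $e$ by removing the points of at most $1/\kappa$ subvarieties. The triples of $R'$ whose second or third entry lies on a given one of them form a relation of dimension less than $2k$. By Lemma~\ref{l:thin}, applied with $A_0$ as the spread set, it contributes $O(N^2/m)$ triples. Theorem~\ref{t:spread} applies to the triples which remain. The total is
\[ \lesssim\Big(\frac1{\kappa m}+\kappa^{1/\beta}\Big)N^2=2m^{-1/(\beta+1)}N^2 .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
We prove the conclusion for $T$ contained in any $k$-relation $R$, by induction on $k$, with constants depending on the complexity of $R$. The theorem is the case $R=R_V$.

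If $k=1$, the non-standard pieces contain $O(N^{11/6})$ triples by Lemma~\ref{l:thin} and Theorem~\ref{t:spread}. This is at most $|T|/2$ when $N\geq C\tau^{-6}$, so some standard piece contains $\gtrsim\tau N^2$ members of $T$.

If $k\geq2$, apply Proposition~\ref{p:cover} with $\beta=12$ and with $m$ a large constant multiple of $\tau^{-13}$. At most half of $T$ is exceptional. If a standard piece contains $\gtrsim\tau N^2$ members of $T$, we are done. Otherwise, some product of three members of $\cC$ contains $\gtrsim\tau m^{-3}N^2\gtrsim\tau^{40}N^2$ members of $T$. Its intersection with $R$ is a $(k-1)$-relation of bounded complexity, and we apply the induction hypothesis.
\end{proof}

\subsection{Surfaces}\label{ss:surfaces}
Let $S,A,N,T$ be as in Theorem~\ref{t:main}, and write $M=M(T)$. The $2$-relation $R_S$ has no standard piece of dimension $4$. Given $1\leq m\leq N^{13/27}$, let $\cC$ be the set of curves provided by Proposition~\ref{p:cover}. Assign each point of $A\cap\bigcup\cC$ to one curve containing it. Let $A_C$ be the set assigned to $C$, and put $n_C=|A_C|$, so that $\sum_Cn_C\leq N$.

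Suppose that a plane cubic $\Gamma$ is a union of members of $\cC$. Let $T_\Gamma$ be the set of triples in $T$ having $\deg C$ entries in $A_C$ for each component $C$ of $\Gamma$. Then $|T_\Gamma|\leq M$. Let $\cG$ be the set of such $\Gamma$ with $T_\Gamma\neq\emptyset$.

\begin{proposition}\label{p:cubics}
We have $|\cG|\lesssim m^2$ and
\[ |T|\leq\sum_{\Gamma\in\cG}|T_\Gamma|+O\big(N^2m^{-1/(\beta+1)}+N^2m^{-1/13}\cdot\omega\big), \]
where $\omega=(m/N^{13/27})^{1/13}\leq1$. In particular, the error is $O(N^2m^{-1/13})$ in general, and is $O(N^2m^{-1/7}+N^{2-1/27})$ if no component of $S$ is a cone over an irreducible plane cubic.
\end{proposition}
\begin{proof}
The plane of $\Gamma\in\cG$ is spanned by one or two members of $\cC$. It is not contained in $S$, since it contains a proper triple, and so it contains $O(1)$ members of $\cG$. Hence $|\cG|\lesssim m^2$.

For $C_1,C_2,C_3\in\cC$, split the $1$-relation $R_S\cap\prod_iC_i$ into pieces, and count the triples in $\prod_iA_{C_i}$. Those in standard pieces belong to some $T_\Gamma$. Write $n_i=n_{C_i}$. By Lemma~\ref{l:thin}, a piece of dimension at most $1$ contributes $O(n_1+n_2+n_3)$. These contributions sum to $O(Nm^2)$.

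It remains to consider the non-standard webs, and by symmetry we may assume that $n_1$ is the largest $n_i$. By Theorem~\ref{t:spread} and the trivial bound, such a web contributes
\[ \lesssim\min(n_1^{11/6},n_2n_3)\leq n_1^{11/12}(n_2+n_3). \]
Any two of the curves leave only $O(1)$ possibilities for the third. For example, $R_S\cap(C_1\times C_2\times S)$ has dimension at most $2$ and bounded complexity, and $C_3$ is the closure of a projection of one of its components. So these contributions sum to $O(N\sum_Cn_C^{11/12})=O(N^{23/12}m^{1/12})$.

As $m\leq N^{13/27}$, both $Nm^2$ and $N^{23/12}m^{1/12}$ are at most $N^{2-1/27}$, which equals $N^2m^{-1/13}\omega$. Add the error term from Proposition~\ref{p:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $\mu=M/N^2$. We may assume that $T\neq\emptyset$ and, as $\tau\lesssim1$, that $\mu\leq1$. Proposition~\ref{p:cubics} gives $\tau\lesssim m^2\mu+m^{-1/13}$. Taking $m=\min(1/\mu,N)^{13/27}$, we obtain
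\begin{equation}\label{e:27}
\tau\lesssim\mu^{1/27}+N^{-1/27}.
\end{equation}
Since $M\geq1$, we have $N^{-1}\leq\mu^{1/2}$. Hence $\tau\lesssim\mu^{1/54}$.
\end{proof}

\subsection{The optimal exponent}\label{ss:sharp}
Call a line in $S$ \emph{flexible} if it belongs to infinitely many triples of distinct coplanar lines in $S$. Any other line belongs to $O(1)$ such triples.

\begin{lemma}\label{l:flex}
If no component of $S$ is a cone, then $S$ has $O(1)$ flexible lines.
\end{lemma}
\begin{proof}
By uniformity it suffices to prove finiteness. Since $S$ contains no plane, its lines form a variety of dimension at most $1$, and two lines in a coplanar triple determine the third up to finitely many choices.

If infinitely many lines are flexible, the set of coplanar triples has a component of dimension $2$. Its projections give irreducible one-parameter families of lines $L_1,L_2,L_3$, and it dominates each $L_i\times L_j$. So every line of $L_i$ meets every line of $L_j$ for $i\neq j$.

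If the lines of $L_1$ meet pairwise, they are concurrent or coplanar, and they sweep out a component of $S$ which is a cone. Otherwise $L_1$ contains three pairwise skew lines. Their transversals form one ruling of a smooth quadric, which must contain both $L_2$ and $L_3$. This is impossible, as distinct lines of a ruling are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Apply Proposition~\ref{p:cubics} with $m=N^{7/27}$. We can take $\beta=6$, so the error is $O(N^{2-1/27})$, and it remains to bound $\sum_\Gamma|T_\Gamma|$.

Call a curve in $\cC$ \emph{rare} if it is not a line, or is a line which is not flexible. A rare curve belongs to $O(1)$ members of $\cG$. Suppose that $\Gamma$ has a component $C$ of degree at least $2$, and put $C'=C$; or suppose that it contains two distinct rare lines $C,C'$. Then
\begin{equation}\label{e:sqrt}
|T_\Gamma|\lesssim\min(M,n_Cn_{C'})\leq M^{1/2}(n_C+n_{C'}).
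\end{equation}
These cubics contribute $O(NM^{1/2})$ in total.

If no component of $S$ is a cone, then by Lemma~\ref{l:flex} only $O(1)$ cubics remain, since each contains two flexible lines. They contribute $O(M)$, which is $O(NM^{1/2})$ because $M\lesssim N^2$. This proves the first case.

Now let $S=Q\cup P$, with $Q$ a smooth quadric, and regard $P$ as the plane at infinity. We must count the triples on cubics $\Gamma=\ell\cup\ell'\cup\ell''$, where $\ell''\subseteq P$ and the lines $\ell,\ell'\subseteq Q$ are not in $P$. If $\ell$ and $\ell'$ meet on $P$, then each of them determines $\Gamma$, and we sum \eqref{e:sqrt} as before. So consider only the cubics in which they meet at a finite point.

For $b\in A_\ell$, let $\nu(b,\ell')$ be the number of pairs $(b',p)\in A_{\ell'}\times A_{\ell''}$ such that some ordering of $b,b',p$ lies in $T_\Gamma$. The following claim uses the sum-product argument of Elekes \cite{Elekes}.

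\begin{claim}
For each $\ell$, we have $\sum_{b\in A_\ell}\sum_{\ell_1\neq\ell_2}\nu(b,\ell_1)\nu(b,\ell_2)\lesssim N^{8/3}$.
\end{claim}
\begin{proof}
Let $t$ be an affine coordinate on $\ell$. Let $\ell_i$ meet $\ell$ at $t=c_i$, and give $\ell_i$ an affine coordinate vanishing there. Note that $c_1\neq c_2$. Let $k(\ell_i)$ be the number of points of $A\cap P\setminus\ell$ in the plane spanned by $\ell$ and $\ell_i$. These planes meet only along $\ell$, so $\sum_{\ell'}k(\ell')\leq N$.

Projection from a point $p_i$ of a relevant triple maps $\ell$ to $\ell_i$ by $t\mapsto u_i(t-c_i)$, where $u_i\neq0$ determines $p_i$. So each pair $(p_1,p_2)$ gives a line
\[ \{(u_1(t-c_1),\,u_2(t-c_2)):t\in\C\} \]
in the affine plane $\ell_1\times\ell_2$. Its intersections with the axes determine $u_1$ and $u_2$, so these lines are distinct. The sum $\sum_b\nu(b,\ell_1)\nu(b,\ell_2)$ is at most the number of incidences between them and $A_{\ell_1}\times A_{\ell_2}$. Applying Fact~\ref{f:ST} and summing over $\ell_1,\ell_2$ gives the bound
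\[ \lesssim\Big(\sum_{\ell'}\big(n_{\ell'}k(\ell')\big)^{2/3}\Big)^2+N^2\leq\Big(\sum_{\ell'}\big(n_{\ell'}k(\ell')\big)^{1/2}\Big)^{8/3}+N^2\lesssim N^{8/3}.\qedhere\]
\end{proof}

Let each $b$ choose a cubic for which $\nu(b,\cdot)$ is largest, and let $\nu^*(b)$ be the sum of its other values. Then $\nu^*(b)^2\leq\sum_{\ell_1\neq\ell_2}\nu(b,\ell_1)\nu(b,\ell_2)$. By the claim and Cauchy-Schwarz,
\[ \sum_b\nu^*(b)\lesssim N^{1/2}(mN^{8/3})^{1/2}=N^{2-1/27}. \]
In every triple of $T_\Gamma$ not counted by this sum, both entries on $Q$ have chosen $\Gamma$. If $n_\Gamma$ points chose $\Gamma$, there are $\lesssim\min(M,n_\Gamma^2)\leq M^{1/2}n_\Gamma$ such triples. Since $\sum_\Gamma n_\Gamma\leq N$, we are done.
\end{proof}

\subsection{Examples}\label{ss:examples}
In each example $T$ is the set of all proper triples in $A^3$, and $N=|A|$. The first two examples come from \cite{BDZ}.

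\begin{example}\label{e:grid}
Suppose that $S$ contains three collinear planes. We may assume that they are $\{i\}\times\C^2$ for $i=1,2,3$. Let $A$ be a translate of $\{1,2,3\}\times\{1,\dots,n\}^2$ by a generic vector parallel to these planes. No line joining two different layers lies in $S$, so $|T|\gtrsim n^4\gtrsim N^2$. Any other plane contains $O(n)$ points of $A$, so $M(T)\lesssim N$.
\end{example}

\begin{example}\label{e:sections}
Let $S$ be a smooth cubic surface, or the union of a smooth quadric and a plane. Take $m$ general plane sections, where $m=o(n)$. On each, use the group law to choose about $n$ points with $\gtrsim n^2$ proper triples. Then $N\asymp mn$ and $|T|\gtrsim N^2/m$. A plane not contained in $S$ has $O(n+m)$ of the points, so $M(T)\lesssim N^2/m^2$.
\end{example}

\begin{example}\label{e:third}
Any three non-collinear planes can be taken to be $\{x=0\}$, $\{y=0\}$ and the plane at infinity of $\C^3$. Let $h\geq n$. Choose non-zero $a_1,\dots,a_n,b_1,\dots,b_n$ with the $n^2$ ratios $a_i/b_j$ distinct. Let $A$ consist of the points $(a_i,0,s)$ and $(0,b_j,s)$ for integers $1\leq s\leq2nh$, and the points at infinity in the directions $(a_i,-b_j,s')$ for integers $1\leq s'\leq h$. Then $N=5n^2h$.

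The points $(a_i,0,s+s')$ and $(0,b_j,s)$ form a proper triple with the direction $(a_i,-b_j,s')$. Hence $|T|\geq n^3h^2\gtrsim N^2/n$. A vertical plane not contained in $S$ has at most $2nh$ points of $A$ in $\{x=0\}$ and at most $h$ at infinity, so it contains $O(nh^2)$ proper triples. A non-vertical plane has at most $2n$ finite points of $A$, so it contains $O(n^2)$ proper triples. Thus $M(T)\lesssim N^2/n^3$.
\end{example}

\begin{proof}[Proof of Corollary~\ref{c:cubic}]
The admissibility statements follow from Theorem~\ref{t:sharp} and from \eqref{e:27}. For the others, take $m\asymp N^\vartheta$ with $\eps/2<\vartheta<\min(\eta,1/2)$ in Example~\ref{e:sections}, and $n\asymp N^\vartheta$ with $\eps/3<\vartheta<\min(\eta,1/3)$ in Example~\ref{e:third}.
\end{proof}

The last example shows that Theorem~\ref{t:sharp} needs an error term.

\begin{example}\label{e:error}
Let $S$ be the union of the quadric $z=xy$ and the plane at infinity. By Erd\H os's example for the Szemer\'edi-Trotter theorem, there are $\asymp n^2$ lines $y=sx+b$, with $s\neq0$, each containing $\gtrsim n^{2/3}$ points of $\{1,\dots,n\}^2$. Let $A$ consist of the points of the quadric above this grid and the corresponding directions $(1,-s,b)$.

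If $(x,y')$ and $(x',y)$ are distinct grid points on such a line, then $(x,y,xy)-(x',y',x'y')=(x-x')(1,-s,b)$. So $|T|\gtrsim n^{10/3}\asymp N^{5/3}$. Every plane contains at most $2n$ finite points of $A$, so $N\,M(T)^{1/2}\lesssim N^{3/2}$.
\end{example}

\begin{question}\label{q:open}
For three non-collinear planes and small $\eps$, is every pair with $\eta<\eps/3$ admissible? For a smooth cubic surface, can the error term in Theorem~\ref{t:sharp} be reduced to $N^{1+o(1)}$?
\end{question}

\appendix

\section{Partitions adapted to correspondences}\label{a:part}
We iterate polynomial partitions of constant degree, as Solymosi and Tao do in \cite{SolTao}. When many points fall on the partitioning hypersurface we pass to a lower dimension, in the manner of \cite{MP}.

\begin{fact}[{\cite[Theorem~4.1]{GK}}]\label{f:GK}
For finite $P\subseteq\R^w$, with $w\geq1$, and for $D\geq1$, there is a non-zero polynomial $g$ of degree at most $D$ such that each connected component of $\{g\neq0\}$ contains $O_w(|P|/D^w)$ points of $P$.
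\end{fact}

\begin{fact}[{\cite[Theorem~1.1]{BaBa}}]\label{f:BB}
If $W\subseteq\R^l$ is a real algebraic set of dimension at most $w$ and complexity at most $b$, and $g$ has degree at most $D$, where $D\geq1$, then $W\cap\{g\neq0\}$ has $O_{l,b}(D^w)$ connected components.
\end{fact}

\begin{proposition}\label{p:part}
Fix $\delta>0$. Let $R\subseteq R_V$ be constructible, let $|A_i|\leq N$, let $T\subseteq R\cap\prod_iA_i$, and let $1\leq r\leq N$. Then there are $T'\subseteq T$ and partitions of $A_1$ and $A_2$ such that, with constants also depending on $\delta$:
\begin{enumerate}[(i)]
\item $|T'|\gtrsim r^{-\delta}|T|$;
\item every part has $O(N/r)$ points;
\item for each $z$, the set $\{(x,y):(x,y,z)\in T'\}$ meets $O(r^{1+\delta})$ products of a part of $A_1$ with a part of $A_2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose an affine chart $\C^n=\R^{2n}$ containing $A_1\cup A_2$. We maintain a set $T'$, a number $\rho\geq1$, integers $w_1,w_2,b$, and families of disjoint parts in $A_1$ and $A_2$ covering the first two entries of every triple in $T'$. They will satisfy the following.
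\begin{itemize}
\item Each part $P\subseteq A_i$ has at most $N/\rho$ points, and lies in a real algebraic set $W_P$ of dimension at most $w_i$ and complexity at most $b$.
\item For each $z$, the triples of $T'$ ending in $z$ meet at most $\rho^{1+\delta}$ products of parts.
\end{itemize}
Initially $T'=T$, $\rho=1$, $w_1=w_2=2n$, and the parts are $A_1$ and $A_2$.

Suppose that $\rho<r$ and $w:=\min(w_1,w_2)\geq1$. For each part $P\subseteq A_i$, choose a generic linear map $\R^{2n}\to\R^{w_i}$. It is finite-to-one on $W_P$ and injective on $P$. Apply Fact~\ref{f:GK} to the image of $P$, with a degree $D$ to be chosen, and pull the polynomial back to a polynomial $g_P$ on $\R^{2n}$. This divides $P\cap\{g_P\neq0\}$ into cells of size at most $C|P|/D^w$. The set $W_P\cap\{g_P=0\}$ has dimension less than $w_i$.

Consider parts $P\subseteq A_1$ and $P'\subseteq A_2$, and a point $z$. Both projections of $R_z$ are finite-to-one, so the semialgebraic set $R_z\cap(W_P\times W_{P'})$ has dimension at most $w$. It therefore lies in a real algebraic set of dimension at most $w$ and complexity $O_b(1)$. Apply Fact~\ref{f:BB} to this set and the polynomial $g_P(x)g_{P'}(y)$. Each connected component lies over a single pair of cells. So $R_z$ meets at most $CD^w$ products of a cell of $P$ with a cell of $P'$.

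In both bounds $C$ depends on $b$ but not on $D$. Choose $D=O_{b,\delta}(1)$ so large that $\lambda:=D^w/C$ satisfies $\lambda\geq2$ and $\lambda^\delta\geq\max(2,C^2)$. There are two cases.
\begin{itemize}
\item At least half of the triples in $T'$ have both $x$ and $y$ in cells. Keep those triples, take the cells as the new parts, and replace $\rho$ by $\lambda\rho$. The conditions persist, since $CD^w\leq\lambda^{1+\delta}$. The size of $T'$ falls by a factor of at most $\lambda^\delta$.
\item Otherwise, for some $i\in\{1,2\}$, at least a quarter of the triples have their $i$-th entry on the zero set of the relevant $g_P$. Keep those triples. For each part $P\subseteq A_i$, intersect $P$ and $W_P$ with $\{g_P=0\}$. Decrease $w_i$ by one, and increase $b$ as necessary.
\end{itemize}
The second case occurs at most $4n$ times, and only then does $b$ change. So $b$ and $\lambda$ remain bounded, and $|T'|\geq4^{-4n}\rho^{-\delta}|T|$ throughout.

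The process ends when $\rho\geq r$ or $w=0$. If $\rho\geq r$, then $\rho\asymp r$, and we finish by making every discarded point a part of its own. If $\rho<r$ and $w=0$, then all parts on one side have $O(1)$ points. So each $z$ is the last entry of $O(r^{1+\delta})$ triples of $T'$, and the partitions into singletons are as required.
\end{proof}

\section{Holonomy of small quadrilaterals}\label{a:hol}
In this appendix we classify the degenerate webs. The endomorphism computed in Lemma~\ref{l:hol} is, up to normalisation, the curvature of the three-web defined by three hypersurfaces, which was studied by Akivis \cite{Akivis}. The passage from a vanishing sum of second derivatives to an algebraic hypersurface is Wood's criterion \cite{Wood}. We include proofs of both.

\subsection{Local coordinates}
\begin{lemma}\label{l:hyp}
For any $k$-web $R$, the varieties $X_1,X_2,X_3$ are hypersurfaces in a common $\P^{k+1}$, and the line of a generic triple is transverse to each $X_i$ at its entry of the triple.
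\end{lemma}
\begin{proof}
Take a generic triple $(x,y,z)$. Let $\hat T_i$ be the $(k+1)$-dimensional vector space underlying the tangent space of $X_i$ at its entry, and let $L$ be the $2$-dimensional space underlying the line. Differentiating $x=\alpha y+\beta z$ with $z$ fixed gives $\hat T_1\subseteq\hat T_2+L$. By symmetry, $U:=\hat T_i+L$ does not depend on $i$.

If $\dim U=k+1$, then $\hat T_2=\hat T_3$. As $y$ and $z$ vary independently, the tangent space of $X_2$ is constant. Then $X_2=\P(U)$ contains the line, which is impossible. So $\dim U=k+2$ and $L\not\subseteq\hat T_i$.

Now fix $z$. For generic $y$ we have $\hat T_2\subseteq U=\hat T_3+\C y$. So the projection of $X_2$ from $\P(\hat T_3)$ has zero differential, and is constant. This means $X_2\subseteq\P(U)$. By symmetry, the same holds for $X_1$ and $X_3$.
\end{proof}

Fix a generic triple. Choose affine coordinates $(t,u)\in\C\times\C^k$ in which its entries are finite and its line is $u=0$. Near its entry, $X_i$ is a graph $t=\varphi_i(u)$. A nearby line $u=at+b$, where $a,b\in\C^k$, meets this graph at a point $(t_i,u_i)$, and these three points parametrise $R$ locally. Implicit differentiation of $t_i=\varphi_i(at_i+b)$ gives
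\begin{equation}\label{e:burgers}
\partial_at_i=t_i\,\partial_bt_i .
\end{equation}
Let $F_i$ be the symmetric bilinear form $\partial_b^2t_i$, regarded as a function of the line. At the line $u=0$ it equals $\varphi_i''(0)$. Any nearby line can be moved to $u=0$ by a change of coordinates $u\mapsto u-at-b$, and this preserves the forms $F_i$.

For a vector $v$ and a covector $\gamma$, write $v\otimes\gamma$ for the endomorphism $v'\mapsto\gamma(v')v$.

\subsection{The holonomy}
\begin{lemma}\label{l:hol}
If $R$ is degenerate at $X_1$, then at each nearby line and for all $v,w\in\C^k$,
\[ \det\big(F_1(v,w)I+w\otimes F_2(v,\cdot)+v\otimes F_3(w,\cdot)\big)=0 .\]
\end{lemma}
\begin{proof}
It suffices to treat the line $u=0$. Write $x,y,z$ for $u_1,u_2,u_3$, and use $(y,z)$ as coordinates on the set of lines. A variation $(\dot a,\dot b)$ of the line satisfies
\[ (I-a\otimes\varphi_i'(u_i))\,\dot u_i=\dot b+t_i\dot a .\]
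So $\dot x=0$ exactly when $\dot b=-t_1\dot a$. Equivalently, $\dot z=G(y,z)\dot y$, where
\[ G=\rho\,G_0,\qquad \rho=\frac{t_3-t_1}{t_2-t_1},\qquad G_0=(I-a\otimes\varphi_3'(z))^{-1}(I-a\otimes\varphi_2'(y)). \]

Consider the quadrilateral with $y_1=z_1=0$, $y_2=y=sv$ and $z_2=z=s'w$. A non-zero vector in the kernel of $d\Phi$ gives a non-zero fixed vector of
\[ H=G(0,z)^{-1}\,G(y,z)\,G(y,0)^{-1}\,G(0,0). \]
Since $H=I$ when $s=0$ or $s'=0$, we can write $H=I+ss'(K+O(|s|+|s'|))$. Degeneracy gives $\det(H-I)=0$, and hence $\det K=0$. As $G_0(0,0)=I$, we have
\[ K=(\partial_s\partial_{s'}\log\rho)\,I+\partial_s\partial_{s'}G_0-(\partial_{s'}G_0)(\partial_sG_0), \]
with all derivatives taken at $s=s'=0$. We compute the terms. Put $\Delta=\varphi_3(0)-\varphi_2(0)$ and $\gamma=\varphi_3'(0)-\varphi_2'(0)$, and write $O_j$ for terms of order at least $j$ in $(s,s')$.

Using $a=(z-y)/(\varphi_3(z)-\varphi_2(y))$, we find
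\begin{align*}
G_0&=I+\frac{(z-y)\otimes(\varphi_3'(z)-\varphi_2'(y))}{\varphi_3(z)-\varphi_2(y)-\varphi_3'(z)(z-y)}\\
&=I+\frac{(s'w-sv)\otimes\big(\gamma+s'F_3(w,\cdot)-sF_2(v,\cdot)\big)}{\Delta+s\gamma(v)}+O_3 .
\end{align*}
Thus $\partial_sG_0=-v\otimes\gamma/\Delta$ and $\partial_{s'}G_0=w\otimes\gamma/\Delta$, while
\[ \partial_s\partial_{s'}G_0=-\frac{\gamma(v)\,w\otimes\gamma}{\Delta^2}-\frac{w\otimes F_2(v,\cdot)+v\otimes F_3(w,\cdot)}{\Delta}. \]
The first term on the right equals $(\partial_{s'}G_0)(\partial_sG_0)$, so it cancels in $K$.

Let $P_i=(t_i,u_i)$, and write $P_1=(1-\sigma)P_2+\sigma P_3$. Then $\rho=(\sigma-1)/\sigma$. The affine function $\lambda(t,u)=t-\varphi_1(0)-\varphi_1'(0)u$ satisfies $\lambda(P_1)=\frac12F_1(x,x)+O_3$. Dividing by $\sigma$ gives $\lambda(P_3)-\rho\lambda(P_2)=F_1(x,x)/(2\sigma)+O_3$, and so
\[ \log\rho=\log\lambda(P_3)-\log\lambda(P_2)-\frac{F_1(x,x)}{2\sigma\lambda(P_3)}+O_3 .\]
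The first two terms depend only on $s'$ and only on $s$ respectively. Also $x=(1-\sigma)sv+\sigma s'w$, and $\lambda(P_3)=(1-\sigma)\Delta$ at $s=s'=0$. Hence $\partial_s\partial_{s'}\log\rho=-F_1(v,w)/\Delta$.

So $-\Delta K$ is the endomorphism in the statement.
\end{proof}

\begin{lemma}\label{l:forms}
If $R$ is degenerate, then $F_1+F_2+F_3=0$ at each nearby line. If moreover no $F_i$ vanishes at this line, then all three are multiples of $\ell\otimes\ell$ for a single linear form $\ell$.
\end{lemma}
\begin{proof}
For $k=1$ this is immediate from Lemma~\ref{l:hol}. For $k\geq2$, the determinant in that lemma is
\[ F_1(v,w)^{k-2}\Big((F_1+F_2)(v,w)\,(F_1+F_3)(v,w)-F_2(v,v)\,F_3(w,w)\Big). \]
So whenever $F_1\neq0$, we have the polynomial identity
\begin{equation}\label{e:forms}
(F_1+F_2)(v,w)\,(F_1+F_3)(v,w)=F_2(v,v)\,F_3(w,w).
\end{equation}
The same holds with the indices permuted. If some but not all of the forms vanish, we may assume $F_1\neq0=F_2$, and then \eqref{e:forms} gives $F_1+F_3=0$.

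Suppose that none of them vanishes. Every irreducible factor of the right side of \eqref{e:forms} involves only $v$ or only $w$. So the two symmetric forms on the left have rank one, say $F_1+F_2=\ell\otimes\ell$ and $F_1+F_3=\ell'\otimes\ell'$. Then $F_2(v,v)=c\,\ell(v)\ell'(v)$ and $F_3(v,v)=c^{-1}\ell(v)\ell'(v)$ for some $c\neq0$. Subtracting gives $\ell^2-\ell'^2=(c-c^{-1})\ell\ell'$, which forces $\ell$ and $\ell'$ to be proportional.

Thus $F_i=c_i\,\ell\otimes\ell$ for each $i$. Now \eqref{e:forms} reads $c_1(c_1+c_2+c_3)=0$, and $c_1\neq0$.
\end{proof}

\subsection{Classification}
\begin{theorem}\label{t:class}
Let $R$ be a degenerate $k$-web. Then $X_1,X_2,X_3$ lie in a common $\P^{k+1}$, and one of the following holds.
\begin{enumerate}[(i)]
\item They are three distinct hyperplanes.
\item Two of them are the same irreducible quadric, and the third is a hyperplane.
\item All three are the same cone over an irreducible plane cubic curve. For $k=1$ this means the curve itself.
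\end{enumerate}
\end{theorem}
\begin{proof}
Put $p_j=t_1^j+t_2^j+t_3^j$. By Lemma~\ref{l:forms}, $p_1$ is a polynomial in $b$ of degree at most $1$, with coefficients holomorphic in $a$. By \eqref{e:burgers},
\[ j\,\partial_bp_{j+1}=(j+1)\,\partial_ap_j .\]
Inductively, $p_j$ is a polynomial in $b$ of degree at most $j$. By Newton's identities, the same is true of the $j$-th elementary symmetric function of $t_1,t_2,t_3$. Setting $a=0$, we see that
\[ f(t,u)=\prod_{i=1}^3(t-\varphi_i(u)) \]
is a polynomial of total degree $3$.

As $f$ is monic of degree $3$ in $t$, each irreducible factor of degree $e$ is, up to a scalar, the product of $e$ of the terms $t-\varphi_i(u)$. It then defines $X_i$ for these $e$ indices. Distinct factors are not proportional, since the $\varphi_i(0)$ are distinct. If $f$ is reducible, we get (i) or (ii). Otherwise all the $X_i$ equal the irreducible cubic $W=\{f=0\}$. It remains to show that $W$ is a cone when $k\geq2$.

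No $\varphi_i$ is affine, so on a dense open set of nearby lines no $F_i$ vanishes. Move such a line to $u=0$, and let $\ell$ be as in Lemma~\ref{l:forms}. The tangent hyperplane of the $i$-th graph above a point $u_0$ is the zero set of
\[ t-\varphi_i(u_0)-\varphi_i'(u_0)(u-u_0). \]
The derivative of this expression at $u_0=0$ in the direction $v$ is $-F_i(v,u)$, a multiple of $\ell(u)$. So the Gauss map of $W$ has rank one, and its image is a curve $W^*$ in the dual projective space. Moreover, the tangent lines to $W^*$ at the images of the three entries all pass through the point representing $\{\ell(u)=0\}$.

The last two entries range over an open subset of $W\times W$. Hence any two tangent lines of $W^*$ meet, and these lines are coplanar or concurrent. A curve over $\C$ whose tangent lines are concurrent is a line. So in either case $W^*$ lies in a plane. Dually, there is a $(k-1)$-dimensional subspace of $\C^{k+2}$ contained in every tangent hyperplane of $W$. The derivative of the homogenised $f$ along any vector in this subspace is a quadric vanishing on $W$, and is therefore zero. So the equation of $W$ involves only three homogeneous coordinates, which is (iii).
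\end{proof}

\end{document}
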